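# Tight Bounds for Critical Sets of Latin Squares via Graph Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *critical set* of a Latin square is a set of entries that determines the square and is minimal with this property. We show that the largest critical set of order $n$ has $n^2-\Theta(n)$ entries. This disproves two conjectures of Bean and Mahmoodian, the weaker of which requires at least $n^{3/2}$ empty cells. We also show that every Latin square has a critical set with $\Omega(n^{5/3})$ empty cells. This is the right order for almost every square, and it closes the gap between the exponents $3/2$ and $5/3$ left by Ghandehari, Hatami and Mahmoodian. Both proofs treat completion as the recovery of a 3-uniform hypergraph from its graph projection.

As an application, the class of Latin squares has recursive teaching dimension $n^2-\Theta(n^{5/3})$ and VC dimension $n^2-n^{5/3-o(1)}$.

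## 1 Introduction

A Latin square of order $n$ is an $n\times n$ array in which each of $n$ symbols occurs once in every row and once in every column. These constraints make the array redundant, so some entries can be erased and then deduced from the others. Puzzles such as Sudoku rest on this fact, as do several secret sharing schemes [CDS94].

Suppose that we erase entries for as long as the square remains determined. What is left is a *critical set*, a notion introduced by Nelder [Nel77]. Its size depends both on the square and on the order of erasure, which raises two extremal questions. How early can the erasure get stuck? And how far can a good order go in the worst square?

The first question asks for the size $\mathrm{lcs}(n)$ of the largest critical set. Curran and van Rees [CvR78] showed that a critical set has at least $n$ empty cells. This was raised to $3n-3$ in [BM03] and to $(7/2-o(1))n$ in [HD07]. The known constructions leave far more cells empty. Stinson and van Rees [SvR82] achieved $n^{\log_2 3}$ when $n$ is a power of two. For general $n$, the best bound we know of is $(e+o(1))n^{5/3}$, from [GHM05]. Bean and Mahmoodian [BM03] conjectured that
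$$\mathrm{lcs}(n)\le n^2-n^{3/2}\qquad\text{and, more strongly,}\qquad \mathrm{lcs}(n)\le n^2-n^{\log_2 3}. \tag{1}$$

For the second question, Ghandehari, Hatami and Mahmoodian [GHM05] proved that about $\frac{\sqrt\pi}{2}n^{3/2}$ entries can be erased from any square, and that some squares allow only $(e+o(1))n^{5/3}$. Hatami and Qian [HQ18] met the same gap in learning theory and asked for an improvement of either exponent.

We determine the order of the number of empty cells in both questions. Our formulation follows the work of Bresler, Guo and Polyanskiy [BGP25] on recovering a random hypergraph from its graph projection. They show that recovery splits over components of overlapping cliques, and they bound these components through the probabilistic cost of growing them. Failure is then due to small *ambiguous graphs*. Their paper does not consider Latin squares. However, the erased entries of a square form a hypergraph, and the remaining entries reveal exactly its projection. In their terms, for the first question we plant almost $n^2$ ambiguous graphs, each missing one hyperedge. For the second we choose the erased entries so as to raise the cost of growth.

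### 1.1 Critical Set Problem Formulation

#### 1.1.1 Latin squares as hypergraphs

Fix three disjoint *classes* of $n$ vertices: the rows, the columns and the symbols. We number the classes $0,1,2$ modulo 3. A *triple* consists of one vertex from each class. A *partial Latin square* is a set of triples, any two of which share at most one vertex. It is a *Latin square* if it has $n^2$ triples.

#### 1.1.2 Graph projection

The *projection* $\mathrm{Proj}(T)$ of a set of triples is the graph that joins two vertices when some triple of $T$ contains both. A *decomposition* of a tripartite graph $G$ is a partial Latin square with projection $G$. Equivalently, it is a partition of the edges of $G$ into triangles.

A partial Latin square $T$ is *recoverable* if it is the only decomposition of $\mathrm{Proj}(T)$.

**Remark 1.** In [BGP25], a graph is called ambiguous if it has two preimages of minimum size. When a graph has a decomposition, its minimum preimages are exactly its decompositions. Thus $T$ is recoverable if and only if its projection is not ambiguous.

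#### 1.1.3 Critical sets

A *completion* of a partial Latin square is a Latin square that contains it. A subset of a Latin square $L$ is *defining* if $L$ is its only completion. A *critical set* is an inclusion-minimal defining set. We write $\mathrm{scs}(L)$ for the size of the smallest critical set of $L$.

### 1.2 Results

Our first theorem shows that erasure can get stuck after a linear number of steps.

**Theorem 1.1.** *For every $n$,*
$$n^2-1800n\le \mathrm{lcs}(n)\le n^2-n.$$
*In particular, both conjectures in (1) fail for all sufficiently large $n$.*

The lower bound is the new statement. We have not optimized its constant.

A partial Latin square is *premature* if it has no completion, while each of its proper subsets has one. These squares were introduced in [BHMR02], where the question of their largest size was raised. The same construction applies to them.

**Theorem 1.2.** *For $n>1800$, the largest premature partial Latin square of order $n$ has between $n^2-1800n$ and $n^2-n$ entries.*

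For the second question, the exponent $5/3$ turns out to be correct.

**Theorem 1.3.** *For $n\ge 8000$, every Latin square $L$ of order $n$ satisfies*
$$\mathrm{scs}(L)\le n^2-\tfrac12 n^{5/3}.$$
*All but an $o(1)$ fraction of the Latin squares of order $n$ satisfy $\mathrm{scs}(L)\ge n^2-6n^{5/3}$.*

Here the first statement is new. The second follows from the counting argument of [GHM05], of which Appendix A.2 gives a short version.

| Quantity | Earlier lower bound | Earlier upper bound | This paper |
|---|---|---|---|
| $n^2-\mathrm{lcs}(n)$ | $\Omega(n)$ | $O(n^{5/3})$; $n^{\log_2 3}$ for powers of two | $\Theta(n)$ |
| $n^2-\max_L\mathrm{scs}(L)$ | $\Omega(n^{3/2})$ | $O(n^{5/3})$ | $\Theta(n^{5/3})$ |
| $n^2-\mathrm{RTD}(n)$ | $\Omega(n^{3/2})$ | $O(n^{5/3})$ | $\Theta(n^{5/3})$ |
| $n^2-\mathrm{VC}(n)$ | $\Omega(n)$ | $O(n^{5/3})$ | $n^{5/3-o(1)}$ |

*Table 1: Second-order terms. The last two quantities are defined below.*

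#### 1.2.1 Application to Learning Latin Squares

Regard Latin squares as concepts over the set of all $n^3$ triples. A set $S$ of triples is *shattered* if every subset of $S$ equals $L\cap S$ for some Latin square $L$. The VC dimension $\mathrm{VC}(n)$ is the largest size of a shattered set.

A set $S$ *teaches* $L$ within a family of Latin squares if no other member has the same intersection with $S$. For each nonempty family, take the smallest size of a set that teaches some member. The recursive teaching dimension $\mathrm{RTD}(n)$ is the maximum of this size over all families.

Hatami and Qian [HQ18] proved that both dimensions are at least $n^2-(e+o(1))n^{5/3}$. We show that their exponent is sharp in both cases.

**Theorem 1.4.** *There is an absolute constant $C$ such that, for all large $n$,*
$$\mathrm{RTD}(n)\le n^2-\tfrac12n^{5/3}\qquad\text{and}\qquad \mathrm{VC}(n)\le n^2-n^{5/3}e^{-C\sqrt{\log n}}.$$

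### 1.3 Notation

We identify a graph with its edge set and a triple with the triangle on its vertices. The notation $(r,c,s)$ lists a triple in the order row, column, symbol. Braces imply no order. We write $[t]=\{1,\dots,t\}$, and logarithms are natural unless a base is shown.

## 2 Main Ideas

We first translate completion into recovery. We then explain why random erasure stops at $n^{3/2}$, how to pass that barrier, and how to make erasure stop early.

### 2.1 Completion Is Recovery From a Projection

**Lemma 2.1.** *Let $L$ be a Latin square and $T\subseteq L$. Then $L\setminus T$ is defining if and only if $T$ is recoverable.*

*Proof.* Latin squares are the decompositions of $K_{n,n,n}$. The edges left uncovered by $L\setminus T$ are those of $\mathrm{Proj}(T)$. So the completions of $L\setminus T$ are exactly the sets $(L\setminus T)\cup D$, where $D$ is a decomposition of $\mathrm{Proj}(T)$. ∎

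### 2.2 Random Erasure and the Cost of Growth

Following [BGP25], call a family of triangles *2-connected* if it is connected under the relation of sharing an edge. An entry $x=(r,c,s)$ of $T$ can be replaced only if its 2-connected component grows across the edge $rc$. That is, $\mathrm{Proj}(T)$ must contain a false triangle $(r,c,s')$ with $s'\ne s$.

Given $x\in L$ and $s'\neq s$, define $r'$ and $c'$ by
$$(r,c',s')\in L,\qquad (r',c,s')\in L. \tag{2}$$
We call these two entries the *supports* of $(r,c,s')$. For $x\in T$, the false triangle appears exactly when both supports lie in $T$. The Latin property gives the following fact.

**Observation 2.2.** *For fixed $x$, the $n-1$ sets $\{r',c',s'\}$ are disjoint from each other and from $x$. The $2(n-1)$ supports are distinct and differ from $x$.*

If each entry is erased independently with probability $n^{\delta-1}$, an edge of the projection lies in about $n^{2\delta-1}$ false triangles. Growth therefore stops being costly at $\delta=1/2$. This is the 2-connectivity threshold $\frac{d-1}{d+1}$ of [BGP25] for $d=3$, and it corresponds to $n^{3/2}$ erased entries.

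### 2.3 Labels Make Growth More Expensive

Give each vertex an integer label $\varphi(v)$, and put $\sigma(x)=\sum_{v\in x}\varphi(v)$ for a triple $x$.

**Lemma 2.3.** *If $\sigma$ vanishes on a partial Latin square $T$, then it vanishes on every decomposition of $\mathrm{Proj}(T)$.*

*Proof.* For any decomposition $D$ of a graph $G$,
$$\sum_{x\in D}\sigma(x)^2=\sum_{uv\in G}\Big(2\varphi(u)\varphi(v)+\tfrac12\varphi(u)^2+\tfrac12\varphi(v)^2\Big).$$
The right side depends only on $G$. For $G=\mathrm{Proj}(T)$, the choice $D=T$ shows that it is zero. ∎

This is a form of the known fact that no finite part of the addition table of $\mathbb Z$ can be rearranged. That fact underlies the classical critical sets of cyclic squares [Nel77, CvR78].

We choose the labels at random from $t$ values and erase entries with $\sigma=0$. There are about $n^2/t$ of these. A false triangle now matters only if $r',c',s'$ repeat the labels of $r,c,s$, so a growth step has expected cost $n/t^3$. Taking $t\approx n^{1/3}$ gives $n^{5/3}$ erased entries. Section 4 contains the proof.

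### 2.4 Large Critical Sets From Ambiguous Graphs

For Theorem 1.1, it is enough to find a recoverable set whose projection becomes ambiguous when almost any entry is added.

**Lemma 2.4.** *Let $T$ and $Q$ be disjoint subsets of a Latin square $L$. Suppose that $T$ is recoverable and that $T\cup\{x\}$ is not recoverable for any $x\in Q$. Then some critical set of $L$ contains $Q$.*

*Proof.* By Lemma 2.1, $L\setminus T$ is defining, so it contains a critical set. If this set omitted some $x\in Q$, then its superset $L\setminus(T\cup\{x\})$ would be defining. This contradicts Lemma 2.1. ∎

Our set $T$ has three *poles*, which are adjacent to nearly every vertex of the other classes. The three edges of a new entry can be covered by triangles through the poles. Doing so takes two pole edges away from each vertex of the entry. A local exchange passes each loss to one of fifteen *hubs*, and a gadget of constant size absorbs the three losses together.

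The gadget must not absorb every combination of hubs, because an entry of $T$ could then start the same process by itself. We build it to accept a prescribed list of combinations, one at a time.

## 3 Critical Sets With $O(n)$ Empty Cells

Fix $n>1800$. Choose $k\in\{590,\dots,599\}$ so that $N=n-k\equiv5\pmod{10}$. Then $N>k$, and $3N$ is an odd multiple of 15.

Each class consists of $N$ *ring vertices* and $k$ *outer vertices*. The ring vertices are the elements of $\mathbb Z_{3N}$, with $v$ in class $v \bmod 3$. Let $L_0$ be the set of triples $(r,c,s)$ of ring vertices satisfying
$$r+c-2s\equiv6\pmod{3N}.$$
Since $3N$ is odd, any two coordinates determine the third. Reducing modulo 3 shows that the third lies in the correct class. So $L_0$ is a Latin square of order $N$.

### 3.1 The Hypergraph $T$ and Its Properties

We will construct a partial Latin square $T$ with three properties.

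1. $T$ is recoverable (Lemma 3.3).
2. $T$ lies in a Latin square that contains most of $L_0$ (Lemma 3.4).
3. Adding any of these entries of $L_0$ makes the projection ambiguous (Lemma 3.5).

Among the outer vertices, name three *poles* $\infty_i$ and three *anchors* $g_i$, for $i\in\mathbb Z_3$, and fifteen *hubs* $h_j$, for $j\in\mathbb Z_{15}$. Each lies in the class given by its index modulo 3. A ring vertex used as an index is reduced modulo 3 or 15, as appropriate.

**Definition 1 (Ring).** For $v\in\mathbb Z_{3N}$, let
$$P_v=\{v,\,v+1,\,\infty_{v+2}\},\qquad H_v=\{v-1,\,v+1,\,h_v\}.$$
Let $T_{\rm ring}$ be the set of all these triples, and let $R=\mathrm{Proj}(T_{\rm ring})$.

A ring vertex $v$ lies in four of the triples. It has the eight distinct neighbors $v\pm1$, $v\pm2$, $\infty_{v\pm1}$ and $h_{v\pm1}$. Every edge of $R$ has a ring vertex as an endpoint, so the triples are edge-disjoint.

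**Definition 2 (Hexagons).** Let $F$ be the graph joining each hub and each anchor to the two poles outside its class. For a triple $\lambda=(u_0,u_1,u_2)$ of hubs or anchors, let $\mathrm{Hex}(\lambda)\subseteq F$ be the 6-cycle
$$\infty_0,\ u_1,\ \infty_2,\ u_0,\ \infty_1,\ u_2.$$
Let $\Lambda$ be the set of the 25 triples $(h_a,h_b,h_c)$ with $a+b-2c\equiv6\pmod{15}$. For $\lambda\in\Lambda$, put $F_\lambda=F\setminus\mathrm{Hex}(\lambda)$.

The graph $F$ is bipartite. It is an edge-disjoint union of six hexagons through $\infty_0$, and each $F_\lambda$ is a union of five. Traversing the hexagons in turn shows that each $Y\in\{F\}\cup\{F_\lambda:\lambda\in\Lambda\}$ has a closed Euler trail $(y_i)_{i\in\mathbb Z_\ell}$ with $y_i$ in class $i$. Here $\ell$ is 36 or 30.

**Definition 3 (Switch).** For such a graph $Y$, take unused outer vertices $w_i$ in class $i+2$, for $i\in\mathbb Z_\ell$, and $z$ in class 0. Define
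$$\mathrm{On}(Y)=\big\{\{y_i,y_{i+1},w_i\},\ \{w_{3j},w_{3j+1},w_{3j+2}\},\ \{w_{3j+2},w_{3j+3},z\}\big\}_{i,j},$$
$$\mathrm{Off}(Y)=\big\{\{w_{i-1},w_i,y_i\},\ \{w_{3j},w_{3j+2},z\}\big\}_{i,j}.$$
The *switch* $A(Y)$ is the graph with edges
$$w_iy_i,\quad w_iy_{i+1},\quad w_iw_{i+1},\quad w_{3j}w_{3j+2},\quad zw_{3j},\quad zw_{3j+2}.$$
Its *private vertices* are $z$ and the $w_i$.

By inspection, $\mathrm{Off}(Y)$ decomposes $A(Y)$, and $\mathrm{On}(Y)$ decomposes $A(Y)\cup Y$. Gadgets with two decompositions go back to the hardness proofs of Holyer [Hol81] and Colbourn [Col84]. A switch is also an absorber in the sense of [BKLO16]. We need to know that it has no third state.

**Lemma 3.1.** *Let $G\supseteq A(Y)\cup Y$ be a tripartite graph in which the private vertices of $A(Y)$ have no further edges. Then every decomposition of $G$ contains either $\mathrm{On}(Y)$ or $\mathrm{Off}(Y)$.*

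The proof is in Appendix A.1. We say that the switch is *on* or *off* accordingly.

**Definition 4 (The hypergraph $T$).** Build the 26 switches with disjoint sets of private vertices, and put
$$T_{\rm out}=\mathrm{On}(F)\cup\bigcup_{\lambda\in\Lambda}\mathrm{Off}(F_\lambda),\qquad T=T_{\rm ring}\cup T_{\rm out}.$$

Thus $T$ is a decomposition of
$$G=R\cup F\cup A(F)\cup\bigcup_{\lambda\in\Lambda}A(F_\lambda).$$
In each class we have used one pole, one anchor, five hubs, $12+25\cdot10$ vertices $w_i$, and at most 26 vertices $z$. The total is at most $295\le k/2$.

### 3.2 Verification of the Three Properties

**Property 1: $T$ Is Recoverable.** We start with the ring.

**Lemma 3.2.** *The only decomposition of $R$ is $T_{\rm ring}$. For $\lambda\in\Lambda$, the graph $R\cup\mathrm{Hex}(\lambda)$ has no decomposition.*

*Proof.* In both graphs, no two hubs are adjacent and no two poles are adjacent. The ring neighbors of $h_j$ are the vertices $v\pm1$ with $v\equiv j\pmod{15}$. Two of them are adjacent only when they come from the same $v$. So every triangle containing a hub is of the form $H_v$,
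$$H_v^+=\{h_v,\,v+1,\,\infty_{v+2}\},\qquad\text{or}\qquad H_v^-=\{h_v,\,v-1,\,\infty_{v+1}\}.$$
The last two forms use an edge of the hexagon.

Let $D$ be a decomposition of either graph. Call $v$ *open* if $H_v\notin D$. If $v$ is open, then $D$ contains $H_v^+$ and $H_v^-$, since it must cover the edges from $h_v$ to $v\pm1$.

For the graph $R$, no vertex can be open. Once all the $H_v$ are removed, the only triangles left are the $P_v$. Hence $D=T_{\rm ring}$.

Now consider $R\cup\mathrm{Hex}(\lambda)$. An open vertex $v$ must have $h_v\in\lambda$. Conversely, let $h\in\lambda$ lie in class $i$. The edge $h\infty_{i+2}$ is covered by exactly one triangle $H_v^+$. This $v$ is open, and it is the only open vertex with $h_v=h$. So there are exactly three open vertices.

Suppose that $v$ is open and neither $v-1$ nor $v+1$ is open. Then $H_{v-1},H_{v+1}\in D$, and the remaining edges at $v$ lead to $v\pm1$ and to two poles. The edge $v\infty_{v+2}$ can now be covered only by $P_v$. But $P_v$ shares an edge with $H_v^+\in D$, a contradiction.

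So every open vertex is next to another one on the ring, which means that the three are consecutive. Listed by class, they are
$$(a,a+1,a+2),\qquad(a+3,a+1,a+2),\qquad\text{or}\qquad(a+3,a+4,a+2)$$
for some $a$ divisible by 3. The values of $r+c-2s$ on these triples are $-3$, $0$ and $3$. None is 6 modulo 15, which contradicts $\lambda\in\Lambda$. ∎

**Lemma 3.3.** *$T$ is recoverable.*

*Proof.* Let $D$ be a decomposition of $G$. By Lemma 3.1, every switch is on or off.

The edge $g_0\infty_1$ lies in $F$ and in every $F_\lambda$, so at most one switch is on. The neighbors of $g_0$ are poles and private vertices, and no two poles are adjacent. So the triangle of $D$ covering $g_0\infty_1$ contains a private vertex, and its switch is on. Hence exactly one switch is on.

If that switch were $A(F_\lambda)$, the triangles of $D$ without private vertices would decompose $R\cup\mathrm{Hex}(\lambda)$. Lemma 3.2 excludes this. So the switch is $A(F)$, and those triangles decompose $R$. By Lemma 3.2 they form $T_{\rm ring}$, and $D=T$. ∎

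**Property 2: $T$ Extends to a Square Close to $L_0$.** We use the standard method of prolonging a Latin square along transversals. We also use Evans' theorem [Eva60]: a partial Latin square with at most $m$ vertices in each class is contained in a Latin square of every order $k\ge2m$.

**Lemma 3.4.** *There is a Latin square $L\supseteq T$ of order $n$ that contains a set $Q\subseteq L_0$ of size $N(N-k)$.*

*Proof.* For $i\in\mathbb Z_3$ and $d\in\mathbb Z_{3N}$ with $d\equiv1\pmod3$, let
$$M_{i,d}=\big\{\{v,v+d\}: v\text{ is a ring vertex in class }i+1\big\}.$$
This is a perfect matching between the ring vertices of classes $i+1$ and $i+2$.

The shift $v\mapsto v+3$ splits $L_0$ into $N$ orbits of size $N$. Each orbit projects onto three of these matchings, one for each $i$, and each matching comes from exactly one orbit. Delete $k$ orbits, including the at most 18 that give the matchings
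$$M_{i,1}\quad\text{and}\quad M_{i,\,15a-2}\qquad(i\in\mathbb Z_3,\ 0\le a\le4).$$
Let $Q$ be the remainder of $L_0$. For each $i$, we have freed $k$ matchings. Assign their edges to the outer vertices of class $i$ as follows.

- The edges of $M_{i,1}$ go to $\infty_i$.
- The edge $\{v,\,v+15a-2\}$ of $M_{i,15a-2}$ goes to $h_{v-1+3a}$.
- The other $k-6$ matchings go bijectively to the other $k-6$ outer vertices.

Every outer vertex receives a perfect matching. Only the hubs need checking. For fixed $v$, the index $v-1+3a$ runs through the five hubs of class $i$ as $a$ varies. For a fixed other endpoint $u=v+15a-2$, the index equals $u+1+3a$ modulo 15, and it does the same.

Join each assigned edge to its outer vertex to form a triple. These triples include every $P_v$ by the first rule, and every $H_v$ by the second rule with $a=0$. Together with $Q$, they cover each edge of $K_{n,n,n}$ that has a ring endpoint exactly once.

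By Evans' theorem, $T_{\rm out}$ lies in a Latin square of order $k$ on the outer vertices. Adding that square gives $L$. ∎

Every triple of $T$ contains an outer vertex, so $Q\cap T=\emptyset$.

**Property 3: Each Entry of $Q$ Creates an Ambiguous Graph.**

**Lemma 3.5.** *For every $x\in Q$, the graph $\mathrm{Proj}(T\cup\{x\})$ has a decomposition containing $\mathrm{Off}(F)$. In particular, $T\cup\{x\}$ is not recoverable.*

*Proof.* Write $x=(r,c,s)$ and $\lambda=(h_r,h_c,h_s)$. Since $x\in L_0$ and 15 divides $3N$, we have $\lambda\in\Lambda$. The triple $x$ shares no edge with $T$, so no two of its vertices are consecutive on the ring. Starting from $T$, make three changes.

First, turn $A(F)$ off and turn $A(F_\lambda)$ on. This uncovers exactly the edges of $\mathrm{Hex}(\lambda)$.

Second, for each $v\in\{r,c,s\}$, replace
$$P_{v-1},\ P_v,\ H_v\qquad\text{by}\qquad\{v-1,v,v+1\},\ H_v^-,\ H_v^+.$$
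The nine triples removed are distinct. Each replacement covers the two pole edges at $h_v$, uncovers the two pole edges at $v$, and leaves all other edges covered as before.

The uncovered edges are now the three edges of $x$ and the six edges from $r,c,s$ to the poles. Third, cover them by
$$(r,c,\infty_2),\qquad(r,\infty_1,s),\qquad(\infty_0,c,s).$$
Every edge is now covered exactly once. ∎

### 3.3 Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* The lower bound is trivial for $n\le1800$. For larger $n$, Lemmas 3.3–3.5 verify the hypotheses of Lemma 2.4. Hence
$$\mathrm{lcs}(n)\ge|Q|=(n-k)(n-2k)\ge n^2-1800n.$$
For the upper bound, note that deleting one entry from a full row does not change the set of completions. So a critical set has an empty cell in every row. ∎

*Proof of Theorem 1.2.* The set $W=(L\setminus T)\cup\mathrm{Off}(F)$ is a partial Latin square, because $\mathrm{Off}(F)$ uses only edges of $\mathrm{Proj}(T)$. The only completion of $L\setminus T$ is $L$, and $L$ does not contain $\mathrm{Off}(F)$. So $W$ has no completion.

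By Lemma 3.5, $W\setminus\{x\}$ has a completion for every $x\in Q$. A minimal subset of $W$ with no completion therefore contains $Q$, and such a subset is premature. The upper bound follows from the argument about full rows given above. ∎

## 4 Erasing $n^{5/3}$ Entries From Any Latin Square

Throughout this section, $r'$ and $c'$ are determined by $x=(r,c,s)\in L$ and $s'$ as in (2).

**A Recoverable Set of Zero-Sum Entries.** We combine Lemma 2.3 with the random order of erasure used in [GHM05].

*Proof of the first statement of Theorem 1.3.* Let $t=2m+1$ be the least odd integer with $t^3\ge n$. Give the vertices independent uniform labels in $\{-m,\dots,m\}$. Independently, give the entries of $L$ independent uniform times in $[0,1]$. Almost surely the times are distinct.

Say that $s'\ne s$ *threatens* $x=(r,c,s)$ if both supports of $(r,c,s')$ are earlier than $x$ and
$$\varphi(r')=\varphi(r),\qquad\varphi(c')=\varphi(c),\qquad\varphi(s')=\varphi(s). \tag{3}$$
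Let $U$ be the set of entries $x\in L$ that have $\sigma(x)=0$ and are not threatened.

We claim that $U$ is recoverable. Suppose that $D\neq U$ is a decomposition of $\mathrm{Proj}(U)$. Since $|D|=|U|$, there is a latest entry $x=(r,c,s)$ of $U\setminus D$. The edge $rc$ is covered in $D$ by some $y=(r,c,s')$ with $s'\ne s$.

The other two edges of $y$ lie in $\mathrm{Proj}(U)$, so both supports of $y$ are in $U$. Each support shares an edge with $y$ and differs from it, so neither is in $D$. By the choice of $x$, both are earlier than $x$.

Lemma 2.3 gives $\sigma(y)=0$. The entry $x$ and the two supports also have sum zero, and each differs from $y$ in one vertex. This gives (3). So $s'$ threatens $x$, a contradiction.

It remains to estimate $|U|$. The number of zero-sum label triples is $3m^2+3m+1\ge3t^2/4$. Condition on the labels of $x$ and on its time $\tau$. By Observation 2.2, the $n-1$ possible threats are independent, and each has probability $\tau^2/t^3\le\tau^2/n$. Therefore
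$$\mathbb E|U|\ge\frac{3n^2}{4t}\int_0^1\Big(1-\frac{\tau^2}{n}\Big)^{n-1}d\tau\ge\frac{3n^2}{4t}\int_0^1e^{-\tau^2}d\tau\ge0.555\,\frac{n^2}{t}.$$
For $n\ge8000$ we have $t\le n^{1/3}+2\le1.1\,n^{1/3}$. So some outcome has $|U|\ge\frac12n^{5/3}$. By Lemma 2.1, the set $L\setminus U$ contains a critical set. ∎

**A Set With No False Triangles.** The VC dimension needs a stronger conclusion: every 2-connected component should be a single entry. To obtain it, we map the vertices at random into the Ruzsa–Szemerédi triple system [RS78]. Nie, Spiro and Verstraëte [NSV21] used this device to find triangle-free subhypergraphs.

**Lemma 4.1.** *Let $S$ be a subset of a Latin square $L$ with $|S|\ge n^2/2$. There is $X\subseteq S$ with $|X|\ge n^{5/3}e^{-O(\sqrt{\log n})}$ such that every triangle of $\mathrm{Proj}(X)$ belongs to $X$.*

*Proof.* Let $t=\lceil n^{1/3}\rceil$. By Behrend's theorem [Beh46], there is $B\subseteq[t]$ of size at least $te^{-O(\sqrt{\log t})}$ with no nontrivial three-term arithmetic progression. Give the vertices independent uniform labels in $[3t]$.

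Let $X$ consist of the entries of $S$ whose labels have the form $(a,a+b,a+2b)$, with $a\in[t]$ and $b\in B$, and for which no $s'\ne s$ satisfies (3). By Observation 2.2,
$$\mathbb E|X|=|S|\,\frac{t|B|}{(3t)^3}\Big(1-\frac1{(3t)^3}\Big)^{n-1}\ge\frac{n^2|B|}{108\,t^2}.$$
So some outcome has the required size.

Suppose that $(r,c,s)\in X$ and that $(r,c,s')$ is a triangle of $\mathrm{Proj}(X)$ with $s'\ne s$. Both supports are then in $X$. Hence there are $b_1,b_2,b_3\in B$, the common differences of these three entries, with
$$\varphi(c)-\varphi(r)=b_1,\qquad\varphi(s')-\varphi(c)=b_2,\qquad\varphi(s')-\varphi(r)=2b_3.$$
Thus $b_1+b_2=2b_3$, which forces $b_1=b_2=b_3$. Each support shares a vertex with $(r,c,s)$, so all three entries have the same labels. This gives (3), a contradiction. ∎

*Proof of Theorem 1.4.* A defining set of $L$ teaches $L$ within every family containing it. So the bound on $\mathrm{RTD}(n)$ follows from Theorem 1.3.

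Let $S$ be shattered. Then $S$ lies in some Latin square $L$. Put $U=L\setminus S$. We may assume that $|S|\ge n^2/2$, and we take $X$ from Lemma 4.1.

There is a Latin square $L'$ with $L'\cap S=S\setminus X$. Its other $|U|+|X|$ triples decompose $\mathrm{Proj}(U\cup X)$, and none of them belongs to $X$. By Lemma 4.1, each of them uses an edge of $\mathrm{Proj}(U)$. There are $3|U|$ such edges, so $|U|+|X|\le3|U|$. Hence $n^2-|S|=|U|\ge|X|/2$, as required. ∎

## 5 Open Problems

1. Does $(n^2-\mathrm{lcs}(n))/n$ converge, and to what? Our set $T$ has only $6n+O(1)$ entries. Most of the constant 1800 comes from entries through outer vertices, which we did not try to keep.
2. What is the leading constant in $n^2-\mathrm{scs}(L)$ for a random Latin square?
3. Is $n^2-\mathrm{VC}(n)=o(n^{5/3})$, or can the loss from Behrend's construction be avoided?
4. What are the corresponding orders for Latin hypercubes and Steiner systems?
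5. It is conjectured that $\min_L\mathrm{scs}(L)=\lfloor n^2/4\rfloor$ (see [HQ18]). Our results do not address this. In the present language, it asks whether every recoverable partial Latin square that has a completion has at most $\lceil3n^2/4\rceil$ entries.

## A Deferred Proofs

### A.1 Proof of Lemma 3.1

We first list the triangles of $G$ that contain a private vertex of $A(Y)$.

- *Triangles containing $z$.* The neighbors of $z$ induce the cycle $w_0,w_2,w_3,w_5,\dots$. So the triangle is $\{w_{3j},w_{3j+2},z\}$ or $\{w_{3j+2},w_{3j+3},z\}$.
- *Three vertices $w_i$.* These vertices induce a cycle of length $\ell$ with the disjoint chords $w_{3j}w_{3j+2}$. So the triangle is $\{w_{3j},w_{3j+1},w_{3j+2}\}$.
- *Two vertices $w_i$ and a vertex of $Y$.* The only common neighbor of $w_{i-1}$ and $w_i$ in $Y$ is $y_i$. A common neighbor of $w_{3j}$ and $w_{3j+2}$ in $Y$ would lie in class 0, which forces $y_{3j}=y_{3j+3}$. This is impossible because $Y$ has no triangle.
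- *One vertex $w_i$ and two vertices of $Y$.* The triangle is $\{y_i,y_{i+1},w_i\}$.

These are exactly the triangles of $\mathrm{On}(Y)\cup\mathrm{Off}(Y)$. Every edge of $A(Y)$ has a private endpoint. It therefore lies in exactly two triangles of $G$, one from each family, and a decomposition contains exactly one of the two.

It remains to check that these triangles are 2-connected through edges of $A(Y)$. The triangles $\{w_{i-1},w_i,y_i\}$ and $\{y_i,y_{i+1},w_i\}$ form a closed strip. Every other triangle of $\mathrm{On}(Y)$ shares an edge $w_iw_{i+1}$ with this strip. Every other triangle of $\mathrm{Off}(Y)$ shares a chord with a triangle of $\mathrm{On}(Y)$. So the choice made at one edge determines all the others. ∎

### A.2 Proof of the Second Statement of Theorem 1.3

We use two standard results (see [vLW01]). Put $f(j)=(j!)^{1/j}$, which is increasing in $j$.

- Brégman's theorem: a bipartite graph with degrees $d_1,d_2,\dots$ on one side has at most $\prod_i f(d_i)$ perfect matchings.
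- There are at least $(n!)^{2n}/n^{n^2}\ge(n/e^2)^{n^2}$ Latin squares of order $n$.

Let $m=\lceil6n^{5/3}\rceil$. A square with $\mathrm{scs}(L)\le n^2-m$ has a defining set of size exactly $n^2-m$, and different squares have different defining sets. So it suffices to count partial Latin squares of this size.

The projection of such a partial square misses $m$ edges between each pair of classes. It can therefore be chosen in at most $\binom{n^2}{m}^3\le(en^2/m)^{3m}$ ways. Fix the projection, and let $m_c$ be the number of empty cells in column $c$.

Fill the rows in order. Each row is a perfect matching between a known set of columns and a known set of symbols. At its successive nonempty cells, column $c$ has at most $n-m_c,\ n-m_c-1,\ \dots,\ 1$ symbols available. Put $K=\prod_{j=1}^nf(j)$. By Brégman's theorem and the monotonicity of $f$, the number of fillings is at most
$$\prod_c\prod_{j=1}^{n-m_c}f(j)\le\prod_cK^{1-m_c/n}=K^{(n^2-m)/n}.$$

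Stirling's formula gives $\log K=n\log(n/e^2)+O(\log^2n)$. So the fraction of Latin squares with $\mathrm{scs}(L)\le n^2-m$ is at most
$$\Big(\frac{en^2}{m}\Big)^{3m}\Big(\frac{e^2}{n}\Big)^{m}e^{O(n\log^2n)}\le\Big(\frac{e^5}{216}\Big)^{m}e^{O(n\log^2n)}.$$
This tends to zero, since $e^5<216$ and $m\ge6n^{5/3}$. ∎
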